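\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem*{LimitThm}{Theorem \ref{thm:limits}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Lazy tournaments and a Gr\"obner degeneration of $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We degenerate the image of the iterated Kapranov embedding
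$\Phi_n:\Mbar_{0,n+3}\hookrightarrow\PP^1\times\cdots\times\PP^n$ to a reduced
union of explicit products of coordinate subspaces, one for each lazy
tournament. This expresses the multigraded Hilbert function, in every degree, as
a positive sum over tournaments. The leading terms of the sum give the
multidegree formula of Gillespie, Griffin, and Levinson.

We also find minimal generators of the ideal of $\Phi_n$ and show that all of its
initial ideals are squarefree and Cohen--Macaulay, completing the proof of a
conjecture of Monin and Rana. Finally, we show that the tournament points are not
in general a limit of linear sections, which answers a question of Gillespie,
Griffin, and Levinson.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that lazy tournaments describe the whole multihomogeneous
coordinate ring of the \emph{iterated Kapranov embedding}
\[\Phi_n:\Mbar_{0,n+3}\hookrightarrow\PP^1\times\cdots\times\PP^n\]
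of the moduli space of complex stable rational curves with marked points
$a<b<c<1<\cdots<n$. Gillespie, Griffin, and Levinson \cite{GGL1} introduced these
tournaments to count the multidegrees of $\Phi_n$, which Cavalieri, Gillespie, and
Monin \cite{CGM} had computed using parking functions.

Later work has extended that count within intersection theory. Products of omega
classes were written as sums of boundary strata by degenerating hyperplanes
\cite{GGL2}, and the resulting trees were matched with tournaments by Reimer-Berg
\cite{RB}. General pullbacks of psi classes are treated in \cite{BELL,GLRS}. The
multidegrees, however, are only the top coefficients of the Hilbert polynomial,
and less is known about the ring behind them. Keel and Tevelev \cite{KT} proved
that its subring in degrees $(d,\dots,d)$ is Koszul. Monin and Rana
\cite[\S1]{MR} made a four-part conjecture about the full ideal and checked it by
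computer up to $\Mbar_{0,8}$. Two parts are known: the total degree is $(2n-1)!!$
\cite{CGM}, and certain cubics define the image as a scheme \cite{GGL3}. The other
two concern minimal generators and initial ideals, and to our knowledge they have
remained open.

Our approach is to degenerate the variety itself, as Knutson and Miller \cite{KM}
did for matrix Schubert varieties. Each tournament becomes an irreducible
component of the limit. From this we read off the Hilbert function
(Theorem~\ref{thm:main}), and we go on to prove the two remaining parts of the
conjecture (Theorem~\ref{thm:MR}).

\subsection{Lazy tournaments and the Hilbert function}

Let $\Tour(n)$ be the set of trivalent trees with leaves $a,b,c,1,\dots,n$ in
which $a$ and $b$ have a common neighbor. For $T\in\Tour(n)$, let $k_j(T)$ be the
number of matches that $j$ wins in the lazy tournament of $T$ (see
Section~\ref{sec:tour}). For $\bk=(k_1,\dots,k_n)$ with sum $n$, put
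$\Tour(\bk)=\{T:\bk(T)=\bk\}$. The result that we strengthen is the following.

\begin{thm}[{\cite[Theorem 1.5]{GGL1}}]\label{thm:GGL}
The multidegree $\deg_{\bk}(\Phi_n)$ equals $|\Tour(\bk)|$.
\end{thm}

Removing $a$, $b$, and their neighbor turns $T$ into a rooted binary tree with
leaves $c,1,\dots,n$. At each internal vertex, we draw on the left the child whose
subtree contains the smallest leaf.

\begin{definition}
For $1\le j\le n$, forget the leaves of $T$ greater than $j$, and let $\tau_T(j)$
be the rightmost leaf of the sibling subtree of $j$ in the resulting binary tree.
Put $\tau_T(c)=b$. Let $\epsilon_j(T)=1$ if $\tau_T(j)=c$ and $k_j(T)>0$, and let
$\epsilon_j(T)=0$ otherwise.
\end{definition}

The map $\tau=\tau_T$ satisfies $c\le\tau(j)<j$ for $j\geq1$, so it is the parent
map of an \defn{increasing tree} on $\{c,1,\dots,n\}$. In such a tree, the
\defn{route} of $u$ is the sequence $u,\tau(u),\tau^2(u),\dots,c$. We write
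$[z_{jb}:z_{jc}:z_{j1}:\cdots:z_{j,j-1}]$ for the coordinates on $\PP^j$.

\begin{definition}\label{def:park}
Given $\tau$ and $\bk$, regard $1,\dots,n$ as parking spaces, all initially free.
The root $c$ is not a space and always counts as free. For $u=1,\dots,n$ in turn,
\defn{step $u$} is as follows.
\begin{enumerate}
\item \textbf{Park.} Send $k_u$ cars along the route of $u$. Each takes the first
free space.
\item \textbf{Record.} Let $\ell_u$ be the first vertex of the route that is still
free. Let $F_u$ consist of $\ell_u$ and the spaces just taken.
\end{enumerate}
For $(\tau,\bk)=(\tau_T,\bk(T))$, let $L_T\subseteq\PP^1\times\cdots\times\PP^n$
be the locus where all coordinates vanish except the $z_{u,\tau(v)}$ with
$v\in F_u$.
\end{definition}

We will see that in this case every car finds a space, so that
$L_T\cong\PP^{k_1(T)}\times\cdots\times\PP^{k_n(T)}$. Let $S=\CC[z_{ji}]$, with its
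$\mathbb{Z}^n$-grading, and let $I_n\subset S$ be the prime ideal of
$\Phi_n(\Mbar_{0,n+3})$. Our main result uses the term order defined in
Section~\ref{sec:order}.

\begin{thm}\label{thm:main}
The $L_T$ are distinct, and $\init(I_n)=\bigcap_{T\in\Tour(n)}I(L_T)$. Thus
$\Phi_n(\Mbar_{0,n+3})$ degenerates flatly to the reduced union of the $L_T$.
Moreover, for every $\bd\in\mathbb{Z}_{\ge0}^n$,
\begin{equation}\label{eq:hilb}
\dim(S/I_n)_{\bd}=\sum_{T\in\Tour(n)}\ \prod_{j=1}^n
\binom{d_j+\epsilon_j(T)}{k_j(T)}.
\end{equation}
\end{thm}

The top-degree part of \eqref{eq:hilb} is
$\sum_{\bk}|\Tour(\bk)|\prod_j d_j^{k_j}/k_j!$, and this is Theorem~\ref{thm:GGL}.
Our proof uses neither that theorem nor the string equation. By
Theorem~\ref{thm:MR}(3) below, \eqref{eq:hilb} also counts the sections of every
nonnegative combination of the omega classes $\omega_j$, the pullbacks of the
hyperplane classes. For psi classes the analogous count is due to Pandharipande
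\cite{P}. Euler characteristics of line bundles on $\Mbar_{0,n}$ are computed in a
different basis in \cite{LLPP}.

\begin{example}
The tree $T=((c,1),((2,3),4))$ lies in $\Tour(1,0,1,2)$, and $\tau_T$ is the path
$4\to3\to2\to1\to c$. We find $F_1=\{1,c\}$, $F_2=\{2\}$, $F_3=\{3,2\}$, and
$F_4=\{4,2,c\}$, so
\[L_T=[*:*]\times[0:0:*]\times[0:0:*:*]\times[*:0:*:0:*].\]
This tree contributes $(d_1+1)d_3\binom{d_4}{2}$ to \eqref{eq:hilb}.
\end{example}

We next turn to equations. For
$A=\{\alpha_0<\alpha_1<\cdots<\alpha_r\}\subseteq\{b,c,1,\dots,n\}$ with $r\ge2$,
put
\begin{equation}\label{eq:fA}
f_A=z_{\alpha_r\alpha_1}\prod_{s=2}^r
(z_{\alpha_s\alpha_{s-1}}-z_{\alpha_s\alpha_0})
-(z_{\alpha_r\alpha_1}-z_{\alpha_r\alpha_0})\prod_{s=2}^r z_{\alpha_s\alpha_{s-1}}.
\end{equation}
This is zero when $|A|=3$, and it is one of the Monin--Rana cubics when $|A|=4$.

\begin{thm}\label{thm:MR}\leavevmode
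\begin{enumerate}
\item The $f_A$ with $|A|\ge4$ generate $I_n$ minimally. Hence $I_n$ has
$\binom{n+2}{d+1}$ minimal generators of degree $d$ for $3\le d\le n+1$, and no
others.
\item For every term order, the initial ideal of $I_n$ is squarefree and
Cohen--Macaulay.
\item The ring $S/I_n$ is normal and Cohen--Macaulay, and
$(S/I_n)_{\bd}=H^0(\Mbar_{0,n+3},\sum_j d_j\omega_j)$ for all
$\bd\in\mathbb{Z}_{\geq0}^n$.
\end{enumerate}
\end{thm}

Monin and Rana conjectured the count in (1), and (2) for lexicographic orders.

A different strengthening of Theorem~\ref{thm:GGL} is asked for in
\cite[\S5]{GGL1} and \cite[\S1.3]{GGL2}: is $\Tour(\bk)$, as a set of boundary
points, a limit of intersections with hyperplanes, $k_j$ of them from $\PP^j$?
This is proved in \cite[Theorem 1.14]{GGL2} for several families, including
$\bk=(0,\dots,0,n-1,1)$. We show that the answer in general is no.

\begin{thm}\label{thm:limits}
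Suppose $n\ge2$, $k_n=1$, and $\Tour(\bk)\neq\emptyset$. Then $\Tour(\bk)$ is a
limit of linear sections if and only if $\bk=(0,\dots,0,n-1,1)$. In particular,
$\Tour(1,1,1)$ is not such a limit.
\end{thm}

We do not determine which $\bk$ with $k_n\ge2$ give limits.

Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:parking} relates tournaments to parking on increasing trees.
Theorems~\ref{thm:main}, \ref{thm:MR}, and \ref{thm:limits} are proved in
Sections~\ref{sec:degeneration}, \ref{sec:equations}, and \ref{sec:limits},
respectively.

\section{Background}\label{sec:background}

\subsection{Trivalent trees and lazy tournaments}\label{sec:tour}

The \defn{lazy tournament} of $T\in\Tour(n)$ begins with each leaf passing its
label to its edge. A match is available at any vertex where two edges carry labels
$i<j$ and the third edge $e$ is blank. We play the available match with the
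largest $i$, and say that $j$ \defn{wins} and $i$ \defn{loses}. The edge $e$ then
receives the label $i$ if its other endpoint already meets a label greater than
$i$, and it receives $j$ otherwise. Play ends when no edge is blank.

We use three facts from \cite[Lemmas 3.7--3.9 and 5.2]{GGL1}.
\begin{enumerate}
\item[(T1)] No label both wins a match and loses a match.
\item[(T2)] The labels $a,b$ never play, and labels move toward $a$. Thus each
internal vertex of the binary tree hosts one match, between the two edges below
it.
\item[(T3)] The smallest leaf below such a vertex plays in its match.
\end{enumerate}

\subsection{The ideal of the embedding $\Phi_n$}

On a smooth curve, choose a coordinate with $p_a=\infty$, and let $p_i$ be the
position of the marked point $i$. By \cite[\S2.2--2.3]{GGL1}, the $j$th component
of $\Phi_n$ is $[1/(p_j-p_i)]_{b\le i<j}$. So $I_n$ is the kernel of the
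substitution
\begin{equation}\label{eq:param}
z_{ji}\longmapsto \frac{t_j}{p_j-p_i}\qquad(1\le j\le n,\ b\le i<j).
\end{equation}
We identify $z_{ji}$ with an edge $ji$ on the vertex set $\{b,c,1,\dots,n\}$, always
writing the larger endpoint first, and we say it lies in \defn{row} $j$. Let $E$ be
the set of these edges. The support of a monomial is then a graph $G\subseteq E$.
When labels are used as numbers, $b=-1$ and $c=0$.

\subsection{Initial ideals}\label{sec:order}

Give $z_{ji}$ the \defn{weight} $i$, and let $\init_w(f)$ be the sum of the terms
of $f$ of largest weight. List the variables as
\[z_{1c},z_{1b},\quad z_{21},z_{2c},z_{2b},\quad
z_{32},z_{31},z_{3c},z_{3b},\quad\dots.\]
Our term order compares monomials first by total degree and then by weight. If
both agree, we find the first variable in the list whose exponents differ, and
the monomial with the larger exponent is the \emph{smaller} one. We write $\init$
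for leading terms in this order. A monomial outside $\init(I_n)$ is
\defn{standard}. The standard monomials form a basis of $S/I_n$, and
$S/\init(I_n)$ is a flat degeneration of $S/I_n$.

The next theorem is needed only for parts (2) and (3) of Theorem~\ref{thm:MR}.

\begin{thm}\label{thm:brion}
Let $Y\subseteq(\PP^1)^N$ be an irreducible complex variety whose multidegrees are
all $0$ or $1$, and let $\mathfrak p$ be its multihomogeneous prime ideal. Then $Y$
is normal and Cohen--Macaulay, and every initial ideal of $\mathfrak p$ is
squarefree and Cohen--Macaulay.
\end{thm}

This is Brion's theorem \cite{B}. In the form given in \cite[Theorem 1.11]{CDG1}
and \cite[Propositions 2.4 and 2.7]{CDG2}, it says that the quotient by
$\mathfrak p$ is normal and Cohen--Macaulay and that the initial ideals are
squarefree. They are then Cohen--Macaulay because passing to a squarefree initial
ideal preserves depth \cite{CV}.

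\section{Tournaments and parking on increasing trees}\label{sec:parking}

The goal of this section is to show that $T$ is determined by $\tau_T$ and
$\bk(T)$, and to say which pairs occur. We first read the winners directly off the
tree. Our way of drawing $T$ is the usual normalization of binary trees, and the
next lemma shows that $\bk(T)$ refines the \emph{comb type} of \cite{GD}.

\begin{lemma}[Rightmost Leaf Lemma]\label{lem:rightmost}
The match at a vertex $x$ is won by the rightmost leaf below $x$.
\end{lemma}

\begin{proof}
By (T2) and (T3), the smallest leaf below $x$ arrives along the left edge and
loses. So the winner is the label on the edge from the right child $x'$. If $x'$ is
a leaf, we are done. Otherwise this label played at $x'$, and it won there by (T1).
The claim follows by induction.
\end{proof}

Fix an increasing tree $\tau$, with $\tau(c)=b$. Write $v\preceq u$ if $v$ is on the
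route of $u$, and put $D(v)=\{u:v\preceq u\}$. We call $(\tau,\bk)$ a
\defn{parking pair} if $\sum k_j=n$ and every car finds a space in
Definition~\ref{def:park}. The following criterion is known from parking on trees
\cite{LP}.

\begin{lemma}\label{lem:hall}
Suppose $\sum k_j=n$. Then $(\tau,\bk)$ is a parking pair if and only if
$\sigma(v):=\sum_{u\in D(v)}(k_u-1)\ge0$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Only cars starting in $D(v)$ can fill the spaces of $D(v)$, so the condition is
necessary. Conversely, let any car that finds no space leave. If a space $v$ stays
free, then all cars starting in $D(v)$ park in $D(v)\setminus\{v\}$, so
$\sigma(v)<0$. Thus the condition forces all $n$ spaces to be filled.
\end{proof}

\begin{prop}\label{prop:bijection}
The map $T\mapsto(\tau_T,\bk(T))$ is a bijection from $\Tour(n)$ to the set of
parking pairs of size $n$.
\end{prop}

\begin{proof}
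We use induction on $n$, the case $n=0$ being trivial. A binary tree $T$ arises
uniquely from some $T'\in\Tour(n-1)$ by choosing a vertex $x$ (possibly a leaf or
the root) and giving it a new parent whose right child is the leaf $n$. We call
this \defn{inserting $n$ above $x$}. It does not change left and right at any old
vertex.

Put $\tau'=\tau_{T'}$ and $\bk'=\bk(T')$, with the convention $k_c=k'_c=0$. By
Lemma~\ref{lem:rightmost}, the vertices of $T'$ with rightmost leaf $j$ form an
ascending chain $j=x_0,x_1,\dots,x_{k'_j}$. If we insert $n$ above $x_r$, then $n$
becomes the rightmost leaf of the new vertex and of $x_{r+1},\dots,x_{k'_j}$, and no
other rightmost leaf changes. So $(\tau,\bk)=(\tau_T,\bk(T))$ is given by
\begin{equation}\label{eq:insert}
\tau(n)=j,\qquad k_j=r,\qquad k_n=k'_j-r+1\qquad(c\le j<n,\ 0\le r\le k'_j),
\end{equation}
with all other values as in $(\tau',\bk')$.

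It remains to show that \eqref{eq:insert} produces each parking pair of size $n$
exactly once from those of size $n-1$. The operation preserves $\sigma(v)$ for
$1\le v<n$ and gives $\sigma(n)=k_n-1\ge0$. By Lemma~\ref{lem:hall}, its output is a
parking pair exactly when its input is. Conversely, every parking pair has
$k_n\ge1$, and has $k_n=1$ if $\tau(n)=c$. Hence \eqref{eq:insert} can be solved
uniquely for $\tau',\bk',j,r$.
\end{proof}

\section{The degeneration and the proof of Theorem \ref{thm:main}}
\label{sec:degeneration}

In this section we determine the standard monomials. Recall the statement to be
proved.

\begin{MainThm}
The $L_T$ are distinct, $\init(I_n)=\bigcap_T I(L_T)$, and
$\dim(S/I_n)_{\bd}=\sum_T\prod_j\binom{d_j+\epsilon_j(T)}{k_j(T)}$ for all
$\bd\in\mathbb{Z}^n_{\ge0}$.
\end{MainThm}

\begin{example}
For $n=2$, the ideal is generated by
\[z_{1c}z_{2b}z_{21}-z_{1b}z_{2c}z_{21}-z_{1c}z_{2b}z_{2c}+z_{1b}z_{2b}z_{2c},\]
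whose leading monomial is $z_{1b}z_{2c}z_{21}$. The components $z_{1b}=0$,
$z_{2c}=0$, and $z_{21}=0$ are the $L_T$ for $T=(c,(1,2))$, $((c,1),2)$, and
$((c,2),1)$. The Hilbert function is
$\binom{d_2}{2}+(d_1+1)d_2+(d_1+1)(d_2+1)$.
\end{example}

The leading monomial in the example is supported on the path $b,1,2,c$. The
general obstruction is as follows.

\begin{definition}
A \defn{crossing} in a graph $G\subseteq E$ is a path $m,u,\dots,u',i$ such that
$m<i$, all interior vertices are greater than $i$, and $u<u'$.
\end{definition}

\subsection{Equations from cycles}

Let $Z$ be an oriented cycle of length at least $3$, and let $m$ be a label with
$b\le m<\min Z$. Let $Z^+$ and $Z^-$ be the sets of edges traversed upward and
downward. Define
\[f_{Z,m}=\prod_{ji\in Z^+}(z_{ji}-z_{jm})\prod_{ji\in Z^-}z_{ji}
\;-\;\prod_{ji\in Z^+}z_{ji}\prod_{ji\in Z^-}(z_{ji}-z_{jm}).\]
Reversing $Z$ changes only the sign. The polynomial $f_A$ of \eqref{eq:fA} is the
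case $Z=(\alpha_1,\dots,\alpha_r)$, $m=\alpha_0$. These polynomials play the role of
the circuit relations of Proudfoot and Speyer \cite{PS}.

\begin{lemma}[Cycle Lemma]\label{lem:cycle}
Each $f_{Z,m}$ lies in $I_n$. The product of the edges of any crossing is the
leading monomial of some $f_{Z,m}$.
\end{lemma}

\begin{proof}
Under \eqref{eq:param}, the ratio $(z_{ji}-z_{jm})/z_{ji}$ becomes
$(p_i-p_m)/(p_j-p_m)$. The product of these ratios over $Z^+$, divided by their
product over $Z^-$, telescopes to $1$. Hence $f_{Z,m}\in I_n$.

Given a crossing $m,u,\dots,u',i$, let $Z$ be the cycle $(i,u,\dots,u')$, and let
$z_P$ be the product of the edges of the path $u,\dots,u'$. In $f_{Z,m}$, the product
of all the edges of $Z$ cancels. Every other term comes from this product by
replacing one or more factors $z_{jh}$ by $z_{jm}$, and each replacement lowers the
weight by $h-m\geq i-m>0$. The smallest loss comes from replacing exactly one of
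the two edges at $i$. One of these is in $Z^+$ and the other is in $Z^-$, so
\[\init_w(f_{Z,m})=\pm z_P\,(z_{um}z_{u'i}-z_{ui}z_{u'm}).\]
Of the four variables in parentheses, $z_{ui}$ is listed first. The leading
monomial is therefore $z_Pz_{um}z_{u'i}$.
\end{proof}

\subsection{Combinatorial results about crossing-free graphs}

Given $\tau$, and given $u\ge1$ and $v\preceq u$, write $[u,v]$ for the edge joining
$u$ to $\tau(v)$. This edge determines $u$ and $v$. For a parking pair $(\tau,\bk)$,
let $o(v)$ be the step at which the space $v$ is taken. Call a space $v$
\defn{special} if $\tau(v)=c$ and $k_v>0$. Define
\[G_{\tau,\bk}=\{[u,v]:v\in F_u\},\qquad
R_{\tau,\bk}=\{[o(v),v]: v\ge1\text{ is not special}\}\subseteq G_{\tau,\bk}.\]
Cars sent before step $u$ visit only spaces smaller than $u$. Hence $u\in F_u$, and
$o(u)=u$ if $k_u>0$, while $\ell_u=u$ if $k_u=0$.

\begin{lemma}[Interval Lemma]\label{lem:interval}
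If $G\subseteq E$ has no crossing, then there is exactly one parking pair with
$R_{\tau,\bk}\subseteq G\subseteq G_{\tau,\bk}$.
\end{lemma}

\begin{proof}
\textbf{The tree.} We claim that exactly one increasing tree $\tau$ satisfies:
\begin{enumerate}
\item[(a)] every edge of $G$ has the form $[u,v]$;
\item[(b)] whenever $\tau(v)\ge1$, some edge $[u,v]$ lies in $G$.
\end{enumerate}
Under (a), an edge $ui\in G$ with $u\in D(v)$ and $i<v$ has $i\le\tau(v)$. So (a) and
(b) force
\begin{equation}\label{eq:tau}
\tau(v)=\max\big(\{c\}\cup\{i<v: ui\in G\text{ for some }u\in D(v)\}\big)
\qquad(v\ge1).
\end{equation}
Since $D(v)$ depends only on the values $\tau(u)$ with $u>v$, this defines a unique
$\tau$ by descending recursion. It clearly satisfies (b). For (a), let $ui\in G$. If
$i=b$, the edge is $[u,c]$. Otherwise, let $v$ be the last vertex greater than $i$
on the route of $u$. Then $\tau(v)\le i$, and $\tau(v)\ge i$ by \eqref{eq:tau}, so the
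edge is $[u,v]$. This proves the claim.

For $v\ge1$ and each child $x$ of $v$, condition (b) gives an edge of $G$ from $D(x)$
to $v$. By descending induction, the subgraph of $G$ induced on $D(v)$ is connected
for every $v\ge1$.

\textbf{The cars.} Say that $v$ is \emph{reserved} at step $u$ if $[u',v]\in G$ for
some $u'>u$. We choose $k_1,k_2,\dots$ in turn. At step $u$, follow the route of $u$,
stop at the first free vertex that is reserved or equal to $c$, and park a car in
each free space before it. Let $k_u$ be the number of cars used, so that the
stopping vertex is $\ell_u$. For a space $v$ and $u=\max D(v)$, nothing on the route
from $u$ to $v$ is reserved at step $u$. So $v$ is taken by the end of that step.
Thus all spaces are filled, and $(\tau,\bk)$ is a parking pair.

\textbf{The inclusion $G\subseteq G_{\tau,\bk}$.} Let $[u,v']\in G$. Then $v'$ is
reserved at all earlier steps, so it is free when step $u$ begins. If
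$v'\notin F_u$, then step $u$ stops at some $v$ with $v'\prec v\preceq u$. Here
$v\ge1$, so $[u',v]\in G$ for some $u'>u$. Join $u$ to $u'$ by a path of $G$ inside
$D(v)$. As $\tau(v')<\tau(v)<v$, the path $\tau(v'),u,\dots,u',\tau(v)$ is a crossing,
a contradiction.

\textbf{The inclusion $R_{\tau,\bk}\subseteq G$.} Let $v$ be a space that is not
special. It suffices to find $[u',v]\in G$ with $v\ne\ell_{u'}$, since then
$v\in F_{u'}$ forces $u'=o(v)$. If $v=\ell_u$ for some $u$, take the largest such $u$.
Since $v$ is reserved at step $u$, we obtain a suitable $u'>u$. Otherwise
$v\ne\ell_v$, so $k_v>0$, and hence $\tau(v)\ge1$. Now (b) supplies $u'$.

\textbf{Uniqueness.} Suppose a parking pair satisfies both inclusions. Then (a)
and (b) hold, so $\tau$ is the tree above. A space taken at step $u$ lies in no later
$F_{u'}$, so it is not reserved at step $u$. If $\ell_u\ne c$, then
$o(\ell_u)>u\ge\ell_u$. So $\ell_u$ is not special, and the edge
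$[o(\ell_u),\ell_u]\in G$ shows that it is reserved at step $u$. By induction on $u$,
each $k_u$ is the number chosen above.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need one more lemma, in which the marked points collide in the pattern of
$\tau$.

\begin{lemma}[Collision Lemma]\label{lem:collision}
For any parking pair, every monomial supported in $G_{\tau,\bk}$ is standard.
\end{lemma}

\begin{proof}
Let $\varphi:S\to\CC[t_1,\dots,t_n,s_c,s_1,\dots,s_n]$ send each $z_{[u,v]}$ to
$t_us_v$ and all other variables to $0$. We first show that
$\varphi(\init_w f)=0$ for $f\in I_n$. Working with Laurent series in $\lambda$, put
\[p_b=0,\qquad p_u=\sum_{v\preceq u}\lambda^{\tau(v)}/s_v\quad(u\ge c).\]
If $ui=[u,v]$, then $p_u-p_i=\lambda^i(1/s_v+O(\lambda))$. For any other edge $ui$,
neither endpoint is on the route of the other. The two routes then first meet at
some $g<i$, which they enter from distinct children $v,v'$, and
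$p_u-p_i=\lambda^g(1/s_v-1/s_{v'}+O(\lambda))$. In both cases,
\[\frac{t_u}{p_u-p_i}=\lambda^{-i}\big(\varphi(z_{ui})+O(\lambda)\big).\]
Substituting into $f$ gives $0=\lambda^{-W}(\varphi(\init_wf)+O(\lambda))$, where $W$
is the largest weight in $f$. So $\varphi(\init_wf)=0$.

Now suppose that a monomial $M$ supported in $G_{\tau,\bk}$ is the leading monomial
of a homogeneous $f\in I_n$. Then $M$ occurs in $\init_wf$ and $\varphi(M)\ne0$. So $f$
has a monomial $M'<M$ with $\varphi(M')=\varphi(M)$. Let $z_{[u,v]}$ be the first
variable whose exponents in $M$ and $M'$ differ. Its exponent is larger in $M'$.

Comparing powers of $t_u$, we see that $M$ contains a later variable of row $u$, say
$z_{[u,v']}$ with $v'\prec v$. Thus $v'\in F_u$, so $v$ is occupied at the end of step
$u$. Comparing powers of $s_v$, we see that $M$ contains some $z_{[u',v]}$ with $u'>u$.
Thus $v\in F_{u'}$, so $v$ is free when step $u'$ begins. This is a contradiction.
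\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Using Proposition~\ref{prop:bijection}, write $G_T$ and $R_T$ for the graphs of the
pair $(\tau_T,\bk(T))$. Row $u$ of $G_T$ has $k_u(T)+1$ edges, and their largest lower
endpoint is $\tau_T(u)$. So $G_T$ determines $T$, and the $L_T$ are distinct.

The support of a standard monomial has no crossing, by Lemma~\ref{lem:cycle}. A
graph with no crossing lies in some $G_T$, by Lemma~\ref{lem:interval}. A monomial
supported in some $G_T$ is standard, by Lemma~\ref{lem:collision}. The three
conditions are therefore equivalent. This shows that $\init(I_n)=\bigcap_TI(L_T)$,
and also that the $f_{Z,m}$ form a Gr\"obner basis of $I_n$.

By Lemma~\ref{lem:interval}, the standard monomials are partitioned according to
the unique $T$ for which their support lies between $R_T$ and $G_T$. Fix $T$. In row
$j$, the graph $G_T$ has $k_j+1$ edges and $R_T$ has $k_j-\epsilon_j$. The number of
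monomials of degree $d_j$ in $k_j+1$ variables that are divisible by
$k_j-\epsilon_j$ specified variables is $\binom{d_j+\epsilon_j}{k_j}$. This includes
the case $0\le d_j<k_j-\epsilon_j$, where both numbers are zero. Multiplying over $j$
and summing over $T$ gives \eqref{eq:hilb}.
\end{proof}

\section{Equations and the proof of Theorem \ref{thm:MR}}\label{sec:equations}

We now know that the $f_{Z,m}$ generate $I_n$. We show that the $f_A$ suffice and
that none can be omitted, and we then consider arbitrary term orders.

\begin{example}
For $n=3$, the sum \eqref{eq:hilb} over the $15$ tournaments is
\[(d_1+1)(2d_2+1)(3d_3+1)+(3d_3+1)\tbinom{d_2}{2}
+(2d_1+3d_2+3)\tbinom{d_3}{2}+\tbinom{d_3}{3}.\]
In degree $(1,1,2)$ this equals $50$, while $S$ has dimension $60$. The five cubics
have only nine monomial multiples in this degree, so a quartic generator is needed,
as found by computer in \cite{MR}.
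\end{example}

\subsection{Minimal generators}

Let $U$ be the free $S$-module with basis $e_b,e_c,e_1,\dots,e_n$. For $m<i<j$, put
\[\xi^m_{ji}=z_{ji}(e_j-e_i)-z_{jm}(e_j-e_m)
=(z_{ji}-z_{jm})(e_j-e_m)-z_{ji}(e_i-e_m).\]
The first expression shows that
\begin{equation}\label{eq:rebase}
\xi^g_{ji}=\xi^m_{ji}-\xi^m_{jg}\qquad(m<g<i<j).
\end{equation}
The second shows that, in the exterior algebra $\Lambda U$,
\begin{equation}\label{eq:wedge}
\bigwedge_{ji\in Z}\xi^m_{ji}=\pm f_{Z,m}\bigwedge_{v\in Z}(e_v-e_m).
\end{equation}
Indeed, a nonzero term of the expansion must choose the head of every edge of $Z$
or the tail of every edge.

\begin{lemma}\label{lem:generate}
Every $f_{Z,m}$ lies in the ideal $J$ generated by the $f_A$.
\end{lemma}

\begin{proof}
Suppose $f_{H,m}\notin J$, with the cycle $H$ as short as possible. Write
$H=(g,x_1,\dots,x_r)$, where $g=\min H$. Keeping $m$ and the vertex set fixed, choose
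such an $H$ with $x_1$ as large as possible. Since $H$ may be reversed, $x_r<x_1$. We
claim that
\begin{equation}\label{eq:claim}
\text{if }1\le q<r\text{ and }x_{q+1}<x_1,\text{ then }x_{q+1}<x_q\le x_1.
\end{equation}
Applying this for $q=r-1,\dots,1$ gives $x_1>\cdots>x_r$. Then $f_{H,m}=\pm f_A$ for
$A=\{m,g,x_1,\dots,x_r\}$, a contradiction.

The claim is trivial for $q=1$, so let $q\ge2$. Let $Z$ be the cycle
$(x_1,\dots,x_{q+1})$ and let $P$ be the path $x_{q+1},\dots,x_r,g$. Since $Z$ is
shorter than $H$, equation \eqref{eq:wedge} gives
\[\Theta:=\bigwedge_{ji\in Z}\xi^g_{ji}\wedge\bigwedge_{ji\in P}\xi^m_{ji}
\ \in\ J\cdot\Lambda U.\]
By \eqref{eq:rebase}, $\Theta$ is a sum of terms $\pm\bigwedge_{ji\in\Gamma}\xi^m_{ji}$,
one for each subset of the edges of $Z$. The multigraph $\Gamma$ is obtained from
$Z\cup P$ by moving the lower endpoint of each edge of the subset to $g$. It has
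$r+1$ edges on the $r+1$ vertices of $H$. If it has a repeated edge, its term is zero.
If it contains a cycle shorter than $H$, its term lies in $J\cdot\Lambda U$ by
\eqref{eq:wedge}. Otherwise $\Gamma$ is a single cycle through all $r+1$ vertices.

In $Z\cup P$, the vertex $g$ has degree $1$ and $x_{q+1}$ has degree $3$. So in the last
case exactly one edge was moved, and its lower endpoint was $x_{q+1}$. Moving the
edge from $x_1$ to $x_{q+1}$ gives $H$. The edge between $x_q$ and $x_{q+1}$ qualifies
only if $x_q>x_{q+1}$, and moving it gives
\[H'=(g,x_q,x_{q-1},\dots,x_1,x_{q+1},\dots,x_r).\]
The element $\bigwedge_{v\in H}(e_v-e_m)$ is part of a basis of $\Lambda U$. So if
$x_q<x_{q+1}$, we get $f_{H,m}\in J$, which is false. Hence $x_q>x_{q+1}$ and
$f_{H,m}\pm f_{H',m}\in J$. Then $f_{H',m}\notin J$, and the choice of $x_1$ gives
$x_q\le x_1$. This proves \eqref{eq:claim}.
\end{proof}

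\begin{proof}[Proof of Theorem \ref{thm:MR}(1)]
By Lemma~\ref{lem:generate}, the $f_A$ generate $I_n$. Suppose one of them, with
$|A|\geq4$, lies in the ideal of the others. Every label of $B$ occurs as an index in
every monomial of $f_B$. Setting to zero all variables with an index outside $A$
therefore gives a relation
\begin{equation}\label{eq:redundant}
f_A=\sum_{B\subsetneq A,\ |B|\ge4}h_Bf_B.
\end{equation}
We show by induction on $|A|$ that no such relation exists. For $|A|=4$, this holds
because $f_A\ne0$.

Let $|A|\ge5$, and let $y<x$ be the two largest elements of $A$. We may assume that
\eqref{eq:redundant} is multihomogeneous. Each $f_B$, including $f_A$, has degree $2$
in row $\max B$ and degree at most $1$ in the other rows. So only sets $B$ containing
$x$ occur, and no $h_B$ involves row $x$.

Let $\partial$ be the operator that differentiates with respect to $z_{xy}$ and then
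substitutes $z_{xi}\mapsto z_{yi}$ for all $i<y$. It commutes with multiplication by
each $h_B$. By \eqref{eq:fA}, for $x\in B\subseteq A$ with $|B|\geq4$ we have
$\partial f_B=f_{B\setminus x}$ if $y\in B$, and $\partial f_B=0$ otherwise. Recall
that $f_{B\setminus x}=0$ when $|B|=4$. Applying $\partial$ to \eqref{eq:redundant}
thus gives a relation of the same form for $A\setminus x$, a contradiction.

Finally, $f_A$ has degree $|A|-1$, which gives the stated count.
\end{proof}

\subsection{Arbitrary term orders}

The multidegrees of $\Phi_n$ can be as large as $n!$, so Brion's theorem does not
apply to it directly. We instead take the closure of the affine cone in a product
of lines, a method used for other varieties in \cite{AB,CDG1,HL}.

\begin{lemma}\label{lem:free}
Let $X=\operatorname{Spec}(S/I_n)\subseteq\bA^E$. Every multidegree of its closure
$\overline X\subseteq(\PP^1)^E$ is $0$ or $1$.
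\end{lemma}

\begin{proof}
The multidegrees are the degrees of the projections $X\to\bA^Q$, for $Q\subseteq E$
with $|Q|=\dim X$. Suppose such a projection is dominant. The image of the
parametrization \eqref{eq:param} contains a dense open subset of $X$. So the fiber
over a general $\zeta\in\bA^Q$ is finite and lies in that image. The parameters
$(p,t)$ mapping to this fiber are the solutions, with the $p_i$ distinct, of the
\emph{linear} equations
\[t_j=\zeta_{ji}(p_j-p_i)\qquad(ji\in Q).\]
They form an irreducible set, so the fiber is a single point. Since we work in
characteristic zero, the degree is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MR}(2) and (3)]
Let $\mathfrak p\subset S[y_e:e\in E]$ be the ideal of $\overline X$, so that setting
all $y_e=1$ recovers $I_n$. Given a term order $<$ on $S$, extend it to $S[y]$ by
comparing the $z$-parts of monomials first. The monomials of a
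$\mathbb{Z}^E$-homogeneous polynomial have distinct $z$-parts. Hence $\init_<(I_n)$ is
obtained from $\init_<(\mathfrak p)$ by setting $y=1$, and inverting the $y_e$ in
$S[y]/\init_<(\mathfrak p)$ gives $(S/\init_<(I_n))[y^{\pm1}]$. By
Lemma~\ref{lem:free} and Theorem~\ref{thm:brion}, this ring is reduced and
Cohen--Macaulay. So is $S/\init_<(I_n)$, which proves (2).

As an open subset of $\overline X$, the variety $X$ is normal and Cohen--Macaulay.
Let $V\subseteq\Mbar_{0,n+3}\times\bA^E$ be the total space of
$\bigoplus_j\mathcal O(-\omega_j)$. The projection $V\to X$ is proper, and it is
birational because $\Phi_n$ is an embedding. By normality,
\[S/I_n=H^0(V,\mathcal O_V)=\bigoplus_{\bd\geq0}
H^0\Big(\Mbar_{0,n+3},\sum_jd_j\omega_j\Big).\qedhere\]
\end{proof}

\section{Hyperplanes and limits of intersection points}\label{sec:limits}

Consider a sequence of tuples of hyperplanes, with $k_j$ from $\PP^j$, such that
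each tuple meets $\Mbar_{0,n+3}$ in a finite set. We say $\Tour(\bk)$ is a
\defn{limit of linear sections} if, for some such sequence, every point of
$\Tour(\bk)$ is the limit of a sequence of intersection points. This holds whenever
$\Tour(\bk)$ is a flat limit of such intersections, or an iterated flat limit as in
\cite{GGL2}.

\begin{LimitThm}
Suppose $n\ge2$, $k_n=1$, and $\Tour(\bk)\neq\emptyset$. Then $\Tour(\bk)$ is a limit
of linear sections if and only if $\bk=(0,\dots,0,n-1,1)$.
\end{LimitThm}

The obstruction comes from two trees that differ by exchanging two branches.

\begin{lemma}\label{lem:swap}
Suppose $\Tour(\bk')\ne\emptyset$ and $k'_u,k'_v>0$ for some $u\ne v$. Then
$\Tour(\bk')$ contains two trees of the form $((K,K_u),K_v)$ and $((K,K_v),K_u)$,
where $K$ contains $c$, and $K_u$ and $K_v$ have rightmost leaves $u$ and $v$.
\end{lemma}

\begin{proof}
Take any tree in $\Tour(\bk')$. Each label other than $c$ is the smallest leaf of
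exactly one right child. For $k'_j>0$, let $A_j$ be the set of smallest leaves of the
right children of the vertices where $j$ wins. By Lemma~\ref{lem:rightmost}, these
sets partition the labels other than $c$, with $|A_j|=k'_j$ and $\max A_j=j$.

For $A_j=\{\alpha_1<\cdots<\alpha_s\}$, put
$K_j=(\alpha_1,(\alpha_2,\dots(\alpha_{s-1},\alpha_s)\dots))$. For any ordering
$j_1,\dots,j_r$ of the winners, the tree
$(\dots((c,K_{j_1}),K_{j_2})\dots,K_{j_r})$ lies in $\Tour(\bk')$, again by
Lemma~\ref{lem:rightmost}. Now place $u$ and $v$ last, in either order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The case $\bk=(0,\dots,0,n-1,1)$ is \cite[Theorem 1.14]{GGL2}. Assume $\bk$ is not of
this form, and put $\bk'=(k_1,\dots,k_{n-1})$. By \eqref{eq:insert}, $\Tour(\bk')$ is
nonempty and $k_{n-1}>0$. So $\bk'$ has two nonzero entries $k_u,k_v$.

Suppose a sequence as above exists. Isolated intersection points of $n$
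hypersurfaces in a smooth $n$-fold persist under small perturbations, so we may
assume that each tuple is general. Then all intersection points are smooth curves.
Also, by Theorem~\ref{thm:GGL}, the hyperplanes from $\PP^1,\dots,\PP^{n-1}$ cut out a
set $V'\subset\Mbar_{0,n+2}$ of exactly $|\Tour(\bk')|$ points. Write the last
hyperplane as $\sum_i\gamma_iz_{ni}=0$.

For $T'\in\Tour(\bk')$ and $c\le j<n$, let $T'_j$ be obtained by inserting $n$ above
the highest vertex whose rightmost leaf is $j$. These $n$ trees lie in $\Tour(\bk)$,
by \eqref{eq:insert}. Forgetting the point $n$ shows that every $T'$ is a limit of
points of $V'$. By counting, far enough along the sequence exactly one point of $V'$
lies near each $T'$.

Fix $T'$. The intersection points that tend to the $n$ trees $T'_j$ must then lie
over one point $(p_b,p_c,\dots,p_{n-1})$ of $V'$, where $p_a=\infty$. Let $p_n=q_j$ at
the point tending to $T'_j$. The $q_j$ are $n$ distinct zeros of
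$\sum_i\gamma_i/(x-p_i)$, whose numerator has degree at most $n$. Therefore
\[\sum_{b\le i<n}\frac{\gamma_i}{x-p_i}
=\gamma\,\frac{\prod_{c\le j<n}(x-q_j)}{\prod_{b\le i<n}(x-p_i)}\]
for some $\gamma\neq0$. Put $\rho(x)=(p_u-x)/(p_v-x)$, so that $\rho(p_a)=1$. Comparing
the residues at $p_u$ and $p_v$, which are nonzero, gives
\begin{equation}\label{eq:ratio}
\frac{\gamma_u}{\gamma_v}
=-\frac{\rho(q_u)}{\rho(p_b)}\cdot\frac{\rho(q_v)}{\rho(p_a)}\cdot
\prod_{\substack{c\le j<n\\ j\ne u,v}}\frac{\rho(q_j)}{\rho(p_j)}.
\end{equation}
Each factor is a value of a cross-ratio $\rho(p_n)/\rho(p_i)$, which is a morphism
$\Mbar_{0,n+3}\to\PP^1$. This morphism equals $1$ at a tree with an edge separating
$\{n,i\}$ from $\{u,v\}$. It equals $0$ at a tree with an edge separating $\{n,u\}$
from $\{i,v\}$.

Now take $T'=((K,K_u),K_v)$ from Lemma~\ref{lem:swap}. In $T'_u$, an edge separates
$\{n,u\}$ from $\{b,v\}$, so the first factor tends to $0$. In $T'_v$, the leaf $n$ is
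inserted above the root, so the second factor tends to $1$. Every ancestor of $u$ or
$v$ in $T'$ has rightmost leaf $u$ or $v$. So for $j\ne u,v$, an edge of $T'_j$
separates $\{n,j\}$ from $\{u,v\}$, and the remaining factors tend to $1$. Hence
$\gamma_u/\gamma_v\to0$.

The same argument for $T'=((K,K_v),K_u)$ gives $\gamma_v/\gamma_u\to0$. Since the
hyperplane does not depend on $T'$, this is a contradiction.
\end{proof}

\end{document}
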